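\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\QM}{\mathbb{Q}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Weak order on the classical parabolic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the weak order on every parabolic quotient of a Weyl group
of type $B$, $C$ or $D$ is strongly Sperner. We show that an explicit
weighted sum of the covering relations satisfies the hard Lefschetz
theorem. This operator is a quotient of the multiplication by a first
Chern class on some towers of projective bundles, whose maps to
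orthogonal Grassmannians have a controlled defect of semismallness.
Together with the known case of type $A$, this extends Stanley's theorem
from the Bruhat order to the weak order, for all classical groups and all
parabolic subgroups.
\end{abstract}

\section*{Introduction}

Let $W$ be a finite Weyl group, with set of simple reflections $S$ and
length function $l$. For $J\subset S$, we denote by $W^J$ the set of
elements of minimal length in the cosets $wW_J$, and by $W^J_j$ the set of
those of length $j$. The lengths run from $0$ to $d=l(w_0)-l(w_J)$, where
$w_0$ and $w_J$ are the longest elements of $W$ and $W_J$. The set $W^J$
carries the Bruhat order, and also the (left) weak order, whose covering
relations are the $w<sw$ with $s\in S$ and $l(sw)=l(w)+1$.

A graded poset is \emph{strongly Sperner} if, for every $k$, a union of
$k$ antichains is never larger than the union of the $k$ largest ranks.
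Stanley \cite{St1} proved that the Bruhat order on $W^J$ has this
property, using the hard Lefschetz theorem for the corresponding flag
variety $G/P$. The weak order has the same ranks but in general far fewer
relations, so the same statement for it is stronger. Our purpose is to
prove it for all $J$ when $W$ is classical.

For the symmetric group and $J=\emptyset$, the question goes back to
Bj\"orner \cite{Bj}. Stanley \cite{St2} proposed a Lefschetz operator, and
Gaetz and Gao \cite{GG} answered the question by completing it to an
action of $\mathfrak{sl}_2$. Hamaker, Pechenik, Speyer and Weigandt
\cite{HPSW} identified this operator with a derivation acting on Schubert
polynomials. Gaetz and Tung \cite{GT} then treated all the parabolic
quotients of the symmetric group. Outside type $A$, Stanley's theorem
covers the quotients on which the two orders coincide, such as the
minuscule ones. For $J=\emptyset$, Gaetz and Gao conjectured the result
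for all finite Coxeter groups, and reported a computer check in rank at
most four.

A related operator appears in Juteau's computation of the cohomology of the
minimal nilpotent orbit \cite{Ju}. He writes the multiplication by a first
Chern class on the adjoint variety as a weighted Hasse diagram on the long
roots. This diagram is that of the weak order, except between the two
middle ranks. In type $A$, he also obtains the same groups from a bundle
on another variety, where a product formula for the total Chern class
replaces Schubert calculus. On a general $G/P$, the Chevalley formula
involves many non-simple reflections. We use other varieties,
on which a first Chern class yields the weak order alone. We obtain
the following result (see Theorem \ref{main}).

\medskip

\noindent{\bf Theorem~}{\it
Let $W$ be of type $B_n$, $C_n$ or $D_n$, and let $J$ be any subset of $S$.
Put $c_s=1$ for $s\in S$, except for the two simple reflections at the fork
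of $D_n$, for which $c_s=\frac12$. Define an operator on $\QM W^J$ by
\[
\nabla w=\sum_{\substack{s\in S,\ sw\in W^J\\ l(sw)=l(w)+1}} c_s\, sw .
\]

(i) For $0\leqslant j\leqslant d/2$, the map
$\nabla^{d-2j}:\QM W^J_j\to\QM W^J_{d-j}$ is bijective.

(ii) The weak order on $W^J$ is strongly Sperner.}

\medskip

The ranks of $W^J$ are symmetric and unimodal, and a product of strongly
Sperner posets with symmetric unimodal ranks is strongly Sperner
\cite{PSS}. So by \cite{GT}, part (ii) holds for every Weyl group whose
components are classical.

In section \ref{poly}, we realize the transpose of $\nabla$ as a derivation
on a space of polynomials, built with vertex operators. In section
\ref{towers}, we show that each vertex operator corresponds to a projective
bundle. This gives towers of projective bundles whose cohomology maps onto
our space.

The main difficulty comes from the factors of type $A$ in $W_J$. Without
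them, the towers map semismally to an orthogonal Grassmannian, and the
theorem of de Cataldo and Migliorini \cite{dCM1} applies. With them, the
images are Schubert varieties which may have no small resolution (Remark
\ref{nosmall}). We use towers of dimension larger than $d$, on which the
hard Lefschetz theorem fails. We show that the excess of dimension
compensates exactly for the defect of semismallness, so that enough
surjectivity remains for the quotient. Examples are given in section
\ref{cases}. They also show that the determinants in (i), unlike that of
\cite{St2,HPSW}, can have large prime factors.

In section \ref{long}, we deduce from \cite{Ju} the case of the long roots
in all types. We do not treat the other exceptional quotients. In
particular, we prove nothing about the conjecture of Gaetz and Gao for
$E_6$, $E_7$ and $E_8$.

\section{Weak order and spaces of polynomials}\label{poly}

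The ring that we use, with its Weyl group action, is that of Billey and
Haiman \cite{BH}. For $k=0$, the operators $\psi^k_a$ below are Jing's
vertex operators for Schur $Q$-functions \cite{Ji}. The coefficients of
$\Theta_k$ are the theta polynomials of \cite{BKT}, and products of the
$\psi_a^k$ give Pfaffians of the kind found in \cite{IMN,AF}. We prove
directly all that we need about them.

\subsection{Divided differences}

Types $B_n$ and $C_n$ have the same Weyl group, so we only speak of $B_n$
and $D_n$. We set $\delta=1$ in type $B$ and $\delta=0$ in type $D$. Let
\[
R=\QM[p_1,p_3,p_5,\ldots,x_1,\ldots,x_n],\qquad \deg p_j=j,\quad\deg x_i=1 .
\]
For $1\leqslant i<n$, let $s_i$ be the automorphism which exchanges $x_i$
and $x_{i+1}$. Let $s_0$ send $x_1$ to $-x_1$ and $p_j$ to $p_j+x_1^j$, and
fix the other $x_i$. The elements $p_j+\frac12\sum_i x_i^j$ are fixed by all
these automorphisms. So we have the usual action of the signed permutations
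on the polynomials in the $x_i$, over a ring of invariant coefficients.

We take $S=\{s_0,s_1,\ldots,s_{n-1}\}$ in type $B$, and
$S=\{s_{1'},s_1,\ldots,s_{n-1}\}$ in type $D$, where $s_{1'}=s_0s_1s_0$. The
divided differences are
\[
\partial_i=\frac{1-s_i}{x_i-x_{i+1}}\quad(1\leqslant i<n),\qquad
\partial_0=\frac{s_0-1}{2x_1},\qquad \partial_{1'}=s_0\partial_1s_0 .
\]
They give operators $\partial_w$ for $w\in W$. The product
$\partial_v\partial_w$ is $\partial_{vw}$ if $l(vw)=l(v)+l(w)$, and is zero
otherwise \cite{BGG,De}. For $0\leqslant k\leqslant n$, let $W_k\subset W$ be
the standard parabolic subgroup of type $B_k$ or $D_k$. It is trivial for
$k=0$, and also for $k=1$ in type $D$. We put $e_k=x_1\cdots x_k$. In type
$D$, this monomial is invariant under $W_k$.

\subsection{Vertex operators}

Let $T(u)=\sum_{j\geqslant0}T_ju^j$ be the algebra homomorphism $R\to R[u]$
which fixes the $x_i$ and sends $p_j$ to $p_j+u^j$. It commutes with the
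$s_i$ and with the divided differences, and $T(u)T(-u)=1$. We set
\[
\Delta=\tfrac12T_1=\tfrac12\,\partial/\partial p_1 ,
\]
\[
Q(z)=\exp\Big(2\sum_{j\text{ odd}}\frac{p_jz^j}{j}\Big),\qquad
\Theta_k(z)=Q(z)\prod_{i=1}^k(1+x_iz).
\]
Then we have
\begin{equation}\label{shift}
T(u)Q(z)=\frac{1+uz}{1-uz}\,Q(z),\qquad
s_0Q(z)=\frac{1+x_1z}{1-x_1z}\,Q(z).
\end{equation}
So $\Theta_k(z)$ is fixed by $s_i$ for all $i\neq k$. We define operators
$\psi^k_a$ on $R$, of degree $a\in\ZM$, by
\[
\psi^k(z)f=\sum_{a\in\ZM}z^a\,\psi^k_af=\Theta_k(z)\cdot T(-z^{-1})f .
\]
For a given $f$, we have $\psi_a^kf=0$ when $a<-\deg f$. These operators
commute with the multiplication by the $x_i$, and with $\partial_w$ for
$w\in W_k$. Moreover,
\begin{equation}\label{raise}
\psi^k_a=\psi^{k-1}_a+x_k\psi^{k-1}_{a-1}\qquad(k\geqslant1).
\end{equation}

\begin{lem}\label{relations}
Fix $k$, write $\psi_a=\psi^k_a$, and let $\eps_c$ be the coefficient of
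$z^c$ in $\prod_{i=1}^k(1-x_i^2z^2)$. Then
\begin{align}
T(u)\,\psi_a&=\Big(\psi_a+2\sum_{i\geqslant1}u^i\psi_{a-i}\Big)T(u),
\label{comm}\\
\sum_{j\geqslant0}\psi_{a+j}T_j&=0\qquad\text{if }a<0,\label{chern}\\
\psi_a\psi_b+\psi_b\psi_a&=2(-1)^a\eps_{a+b}.\label{cliff}
\end{align}
\end{lem}

\begin{proof}
The first relation follows from \eqref{shift}. For the second, take the
coefficient of $z^a$ in $\psi(z)T(z^{-1})f=\Theta_k(z)f$.

For the third, let $F(y,z)=\Theta_k(y)\Theta_k(z)\,T(-y^{-1})T(-z^{-1})f$.
This series is symmetric, and has finitely many terms of each total degree
in $y$ and $z$. By \eqref{shift},
\[
\psi(y)\psi(z)f=\Big(1+2\sum_{i\geqslant1}(-z/y)^i\Big)F(y,z).
\]
Adding the same identity with $y$ and $z$ exchanged, we get
\[
2\sum_{i\in\ZM}(-z/y)^iF(y,z)=2\sum_{i\in\ZM}(-z/y)^iF(-z,z).
\]
Now $F(-z,z)=\prod_{i\leqslant k}(1-x_i^2z^2)\,f$, and we take the
coefficient of $y^az^b$.
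\end{proof}

Note that $\eps_c=0$ unless $c$ is even and $0\leqslant c\leqslant2k$. As a
special case of \eqref{cliff}, we have
\begin{equation}\label{square}
\psi_b^2=(-1)^b\eps_{2b},\qquad\text{and in particular}\qquad
\psi_k^2=e_k^2 .
\end{equation}

Let $U$ be a finite dimensional graded subspace of $R$. We say that $U$ has
\emph{width at most $M$} if it is stable under all the $T_j$, and killed by
$T_j$ for $j>M$. We set
\[
\Psi^k_M(U)=\sum_{a<M}\psi^k_aU .
\]

\begin{lem}\label{width}
If $U$ has width at most $M$, with $M\geqslant1$, then so does
$\Psi^k_M(U)$, and $\dim\Psi^k_M(U)\leqslant M\dim U$.
\end{lem}

\begin{proof}
For $a<0$ and $f\in U$, relation \eqref{chern} gives
$\psi_af=-\sum_{j=1}^M\psi_{a+j}T_jf$. So $\Psi^k_M(U)$ is the sum of the
$\psi_aU$ with $0\leqslant a<M$. It is stable under the $T_j$ by
\eqref{comm}. If $a<M<j$, then \eqref{comm} gives
$T_j\psi_af=2\sum_{i=0}^{M}\psi_{a-j+i}T_if$, which is zero by
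\eqref{chern}.
\end{proof}

\subsection{The spaces $E_k$}

We set $E_0=\QM$ and, for $0\leqslant k<n$,
\[
E_{k+1}=
\begin{cases}
\Psi^k_{2k+2}(E_k)&\text{in type }B,\\
\Psi^k_{2k+1}(E_k)+e_kE_k&\text{in type }D.
\end{cases}
\]
In both types, the operators $\psi^k_a$ which occur are those with
$a\leqslant 2k+\delta$. In type $D$, we have $E_1=\QM$. By induction and
Lemma \ref{width}, the space $E_k$ has width at most $2k+\delta$, its
elements do not involve the $x_i$ with $i\geqslant k$, and
\begin{equation}\label{dim}
\dim E_k\leqslant|W_k| .
\end{equation}

\begin{prop}\label{stable}
The space $E_k$ is stable under $\partial_w$ for all $w\in W_k$.
\end{prop}

\begin{proof}
This is clear for $E_0$, and for $E_1$, which is $\QM+\QM p_1$ or $\QM$.
Let $k\geqslant1$, and assume the result for $E_k$. Then $E_{k+1}$ is stable
under $\partial_w$ for $w\in W_k$. In type $D$, the space $E_2$ is stable
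under $s_0$, so its stability under $\partial_{1'}$ will follow from its
stability under $\partial_1$. Thus we only have to consider $\partial_k$.

Write $\psi=\psi^{k-1}$, $e=e_{k-1}$, $x=x_k$ and $\beta=2k-2+\delta$, and
let the $\eps_c$ be those attached to $\psi^{k-1}$. The space $E_{k+1}$ is
spanned by the
\[
(\psi_a+x\psi_{a-1})g\quad(a\leqslant\beta+2),\qquad
\text{and in type $D$ the }\ xeg,
\]
where $g\in E_k$. Hence $\partial_kE_{k+1}$ is spanned by the $\psi_ag$ with
$a\leqslant\beta+1$, and in type $D$ the $eg$. We must show that these
elements are in $E_{k+1}$. We write $\equiv$ for congruence modulo
$E_{k+1}$, and we put $\eta_c=\eps_c-x\eps_{c-1}$.

Let $f\in E_{k-1}$ and $b<a\leqslant\beta+1$. For $b\leqslant i<a$, we have
$\psi_if\in E_k$, so
\[
\sum_{i=b}^{a-1}(\psi_{a+b-i}+x\psi_{a+b-i-1})\psi_if\equiv0 .
\]
By \eqref{cliff}, we have
\[
\sum_{i=b+1}^{a-1}\psi_{a+b-i}\psi_i=-(-1)^b\eps_{a+b},\qquad
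\sum_{i=b}^{a-1}\psi_{a+b-1-i}\psi_i=(-1)^b\eps_{a+b-1}.
\]
Therefore
\begin{equation}\label{telescope}
\psi_a\psi_bf\equiv(-1)^b\eta_{a+b}f\qquad(b<a\leqslant\beta+1).
\end{equation}

Let us show that $\eta_cf\equiv0$ for all $f\in E_{k-1}$, by descending
induction on $c$. If $c>\beta$, then $\eta_c=0$, except in type $D$ for
$c=\beta+1$. In that case $\eta_cf=\pm xe\cdot ef$, which is in $E_{k+1}$.
If $c\leqslant\beta$, then \eqref{chern} gives
\[
\sum_{j\geqslant0}\psi_{\beta+1}\,\psi_{c-\beta-1+j}\,T_jf=0 .
\]
Here $T_jf$ is in $E_{k-1}$, and it is zero for $j>\beta$. So
\eqref{telescope} applies to each non-zero term, and we get
$\sum_{j}(-1)^j\eta_{c+j}T_jf\equiv0$. By induction, the terms with
$j>0$ are in $E_{k+1}$. Hence $\eta_cf\equiv0$.

Since $\eta_c=\eps_c$ for even $c$, we have $\eps_cf\equiv0$ for all $c$. By
\eqref{telescope} and \eqref{cliff}, we get $\psi_a\psi_bf\equiv0$ for all
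$a\leqslant\beta+1$ and $b\leqslant\beta$. This finishes the proof in type
$B$.

In type $D$, the elements $e\psi_af$ with $a\leqslant\beta+1$ and $e^2f$
remain. We have
\[
e\psi_af=(\psi_a+x\psi_{a-1})(ef)-xe\cdot\psi_{a-1}f\equiv0,
\]
and $e^2f=\pm\eps_{2k-2}f\equiv0$.
\end{proof}

\subsection{A Schubert basis}

\begin{prop}\label{basis}
The space $E_k$ has a basis $(S_w)_{w\in W_k}$, with $S_w$ homogeneous of
degree $l(w)$ and $S_1=1$, such that, for each simple reflection
$s\in W_k$,
\[
\partial_sS_w=S_{ws}\ \text{ if }l(ws)<l(w),\qquad
\partial_sS_w=0\ \text{ otherwise}.
\]
For $k=n$, we have moreover
\begin{equation}\label{derivative}
\Delta S_w=\sum_{s\in S,\ l(sw)<l(w)}c_s\,S_{sw}.
\end{equation}
\end{prop}

\begin{proof}
Define $f_k\in E_k$ by $f_0=1$ and $f_{k+1}=\psi^k_{2k+\delta}f_k$. Its degree
is the length of the longest element $v_k$ of $W_k$. Let us show by
induction that $\partial_{v_k}f_k$ is a non-zero constant. If this holds for
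$k$, then $\partial_{v_k}f_{k+1}$ is a non-zero multiple of the coefficient
of $z^{2k+\delta}$ in $\Theta_k(z)$. In type $D$ we may assume
$k\geqslant1$, since $f_1=1$. We have
$\partial_1\partial_2\cdots\partial_k\Theta_k(z)=z^kQ(z)$. By \eqref{shift},
\[
\partial_k\cdots\partial_1\partial_0\,Q(z)
=\frac{z^{k+1}Q(z)}{\prod_{i=1}^{k+1}(1-x_iz)},\qquad
\partial_k\cdots\partial_2\partial_{1'}\,Q(z)
=\frac{2z^{k}Q(z)}{\prod_{i=1}^{k+1}(1-x_iz)}.
\]
So some product of $l(v_{k+1})$ divided differences of $W_{k+1}$ sends
$f_{k+1}$ to a non-zero constant. This product must be
$\partial_{v_{k+1}}$.

Let $f$ be the multiple of $f_k$ such that $\partial_{v_k}f=1$, and put
$S_w=\partial_{w^{-1}v_k}f$. These elements are in $E_k$ by Proposition
\ref{stable}, and the $\partial_s$ act on them as stated. If $l(v)=l(w)$,
then $\partial_vS_w$ is $1$ for $v=w$ and $0$ otherwise. So the $S_w$ are
linearly independent, and they form a basis by \eqref{dim}.

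Now let $k=n$. The operator $\Delta$ preserves $E_n$ and lowers the degree
by one, so $\Delta S_{w_0}=\sum_s c'_s\,S_{sw_0}$ for some scalars $c'_s$.
Applying $\partial_{w^{-1}w_0}$, which commutes with $\Delta$, we get
\eqref{derivative} with $c'_s$ in place of $c_s$. In particular,
$c'_s=\Delta S_s$.

The degree one part of $E_n$ has dimension $n$, so it is spanned by $p_1$,
$x_1,\ldots,x_{n-1}$. In this space, $S_s$ is characterized by the values of
the $\partial_{s'}S_s$ for $s'\in S$. We find $S_{s_i}=2p_1+x_1+\cdots+x_i$,
except that $S_{s_1}=p_1+x_1$ and $S_{s_{1'}}=p_1$ in type $D$. Hence
$c'_s=c_s$.
\end{proof}

\subsection{Parabolic invariants}\label{parab}

Let $J\subset S$. In type $D$, the diagram automorphism preserves the $c_s$,
so we may assume that if $J$ contains $s_{1'}$, then it contains $s_1$. Then
\[
W_J=W_{n_0}\times\SG_{m_1}\times\cdots\times\SG_{m_q},\qquad
n_0+m_1+\cdots+m_q=n,
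\]
where the symmetric groups permute consecutive blocks of variables, and
$m_i\geqslant1$. We put
\[
k_i=n_0+m_1+\cdots+m_{i-1},\qquad M_i=2k_i+\delta+m_i,\qquad
d_i=m_i(2k_i+\delta)+\binom{m_i}{2}.
\]
Since $l(v_{k+1})-l(v_k)=2k+\delta$, we have $d=d_1+\cdots+d_q$. Write
$\Psi_i=\Psi^{k_i}_{M_i}$. We define $U_0=\QM$ and
\begin{equation}\label{Ui}
U_i=
\begin{cases}
\Psi_i^{\,m_i}(U_{i-1})&\text{in type }B,\\
\Psi_i^{\,m_i}(U_{i-1})+e_{k_i}\Psi_i^{\,m_i-1}(U_{i-1})&\text{in type }D,
\end{cases}
\end{equation}
where the exponents denote iteration. Note that the same bound $M_i$ is used
at every step of a block.

\begin{prop}\label{blocks}
We have $\partial_{w_J}E_n=U_q$.
\end{prop}

\begin{proof}
Let $w_i$ be the longest element of
$W_{n_0}\times\SG_{m_1}\times\cdots\times\SG_{m_i}$ (in this proof only). We
show that $\partial_{w_i}E_{k_{i+1}}=U_i$ by induction on $i$. The case
$i=0$ follows from Proposition \ref{basis}. For $i\geqslant1$, let us drop
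the index from $k_i$, $m_i$ and $M_i$, and write $\psi=\psi^k$, $e=e_k$ and
$y_j=x_{k+j}$.

The space $E_{k+m}$ is the sum of the $O_m\cdots O_1E_k$, where $O_j$ is
$\psi^{k+j-1}_a$ with $a\leqslant2k+\delta+2j-2$, or, in type $D$, the
multiplication by $e_{k+j-1}$. These operators commute with
$\partial_{w_{i-1}}$. So we may replace $E_k$ by $U_{i-1}$, and it remains to
apply the divided difference $\partial$ of the longest element of $\SG_m$.

The $y_j$ occur neither in $U_{i-1}$, nor in $\psi$, nor in $e$. By
\eqref{raise}, the operator $O_j$ is a polynomial in $y_1,\ldots,y_{j-1}$. Its
term of highest degree is $y_1\cdots y_{j-1}O'_j$, with $O'_j=\psi_{a-j+1}$ or
$O'_j=e$. Now $\partial$ kills the polynomials in the $y_j$ of degree less
than $\binom m2$, and it sends $y_1^{m-1}y_2^{m-2}\cdots y_{m-1}$ to $1$. Thus
$\partial_{w_i}E_{k+m}$ is the sum of the $O'_m\cdots O'_1U_{i-1}$, where
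\[
O'_j=\psi_a\ \text{ with }a\leqslant M-m+j-1,\qquad
\text{or, in type $D$, }\ O'_j=e .
\]
Let us call such a product $O'_m\cdots O'_1$ admissible.

We have $e^2=\psi_k^2$ by \eqref{square}, and $k<M$. So an admissible
product can be written as a product of $m$ operators $\psi_a$ with $a<M$, or,
in type $D$, as $e$ times a product of $m-1$ such operators. This gives
$\partial_{w_i}E_{k+m}\subset U_i$.

Conversely, consider a product of $\nu$ operators $\psi_a$ with $a<M$. By
\eqref{cliff} and \eqref{square}, it is a linear combination of products
\[
\psi_{a_1}\cdots\psi_{a_c}\,\psi_{b_1}^2\cdots\psi_{b_h}^2,\qquad
M>a_1>\cdots>a_c,\quad 0\leqslant b_j\leqslant k,\quad c+2h=\nu .
\]
We have $a_j\leqslant M-j$ and $b_j\leqslant k\leqslant M-m$. So these
products are admissible if $\nu=m$. In type $D$, if $\nu=m-1$, they become
admissible when multiplied on the right by $e$. This gives the other
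inclusion.
\end{proof}

Here is what we will need from this section.

\begin{theo}\label{conclu}
The space $U_q$ defined by \eqref{Ui} has a basis $(S_w)_{w\in W^J}$, with
$S_w$ of degree $l(w)$. It is stable under $\Delta$, and the matrix of
$\Delta$ in this basis is the transpose of the matrix of $\nabla$.
\end{theo}

\begin{proof}
By Proposition \ref{basis}, $\partial_{w_J}S_v$ is $S_{vw_J}$ if $v$ is the
longest element of $vW_J$, and is zero otherwise. So the $S_w$ with
$w\in W^J$ form a basis of $\partial_{w_J}E_n=U_q$. If $w\in W^J$ and
$l(sw)<l(w)$, then $sw\in W^J$. We conclude by \eqref{derivative}.
\end{proof}

\section{Towers of projective bundles, Lefschetz operator}\label{towers}

All varieties are complex, and cohomology has rational coefficients. In
\ref{defect}, we recall what remains of the hard Lefschetz theorem for a map
which is not semismall. In \ref{families}, we construct the towers and bound
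their defect. In \ref{coh}, we map their cohomology to $R$, and in
\ref{proof} we put these results together.

Towers of this kind are classical as resolutions of Schubert varieties
\cite{Ze,SV}. The idea of repeating one step $m$ times, instead of resolving
a variety, was suggested by the construction of divided powers in the
nil-Brauer category \cite{BWW}. No result from these three papers is used.

\subsection{Defect of semismallness}\label{defect}

\begin{lem}\label{HL}
Let $\varphi:Y\to X$ be a morphism of projective varieties, with $Y$ smooth
and connected. Let $\ell\in H^2(Y)$ be the pullback of an ample class. Assume
that $\dim Y\times_XY\leqslant\dim Y+r$. Then
\[
\ell^i:H^{2a}(Y)\longrightarrow H^{2a+2i}(Y)
\]
is surjective for all integers $a$ and $i\geqslant0$ such that
$2a+i\geqslant\dim Y+r$.
\end{lem}

\begin{proof}
We use the decomposition theorem, and the hard Lefschetz theorem for perverse
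cohomology (see \cite[6.2.5 and 6.2.10]{BBD} or \cite[\S2.1]{dCM2}). They say
that $R\varphi_*\QM[\dim Y]\simeq\bigoplus_cP_c[-c]$, where the $P_c$ are
perverse sheaves such that $\ell^b:H^{-b}(X,P_c)\to H^b(X,P_c)$ is bijective
for all $b\geqslant0$. It follows that
$\ell^i:H^b(X,P_c)\to H^{b+2i}(X,P_c)$ is surjective whenever
$b+i\geqslant0$.

The set of points where the fibre of $\varphi$ has dimension at least $j/2$
has dimension at most $\dim Y+r-j$. It contains the support of
$R^j\varphi_*\QM$. Hence $P_c=0$ for $c>r$. Finally, $H^{2a}(Y)$ is the direct
sum of the $H^b(X,P_c)$ with $b=2a-\dim Y-c$, compatibly with $\ell$, and we
have $b+i\geqslant r-c\geqslant0$.
\end{proof}

\subsection{Families of isotropic subspaces}\label{families}

A \emph{family of rank $M$} is a pair $(Y,L)$, where $Y$ is a smooth connected
projective variety, and $L$ is an isotropic subbundle of rank $M$ of
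$Y\times\CM^{2M}$, for a non-degenerate quadratic form on $\CM^{2M}$. It gives
a morphism $\varphi$ from $Y$ to the orthogonal Grassmannian. The class
\[
\ell=\tfrac12c_1(L^*)
\]
is the pullback of an ample class. For two maximal isotropic subspaces, we put
\[
\dist(\Lambda,\Lambda')=\dim\Lambda/(\Lambda\cap\Lambda').
\]
This integer is even if and only if they lie in the same component of the
Grassmannian. Let
\[
Z_j(Y)=\{(y,y')\in Y\times Y\mid\dist(L_y,L_{y'})=j\}.
\]
It is empty for odd $j$, and $Z_0(Y)$ is the fibre product of $\varphi$ with
itself. We say that the family has \emph{type $(r,\tau)$} if
\begin{equation}\label{type}
\dim Z_{2h}(Y)\leqslant\dim Y+r+h(\tau-h)\qquad\text{for all }h\geqslant0,
\end{equation}
with $\dim\emptyset=-\infty$. It then has type $(r,\tau')$ for all
$\tau'\geqslant\tau$, and Lemma \ref{HL} applies to it. A point has type
$(0,\tau)$ for all $\tau$.

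We can always increase the rank, by adding a hyperbolic plane to $\CM^{2M}$
and a fixed isotropic line of this plane to $L$. This changes neither the
type nor the Chern classes.

A hyperplane $H$ of a maximal isotropic subspace $\Lambda$ is contained in
exactly one other maximal isotropic subspace $\Lambda_H$. The lines
$\Lambda/H$ and $\Lambda_H/H$ are dual to each other. For a family $(Y,L)$ of
rank $M\geqslant1$, let $Y^+\to Y$ be the $\PM^{M-1}$-bundle of hyperplanes
$H\subset L_y$. Let $L^+$ be the bundle on $Y^+$ with fibre $(L_y)_H$. Then
$(Y^+,L^+)$ is again a family of rank $M$.

\begin{lem}\label{step}
If $(Y,L)$ has rank $M$ and type $(r,\tau)$, then $(Y^+,L^+)$ has type
\[
\big(r+\max(0,\ M-\tau-2,\ \tau+1-M),\ \tau+2\big).
\]
\end{lem}

\begin{proof}
Suppose that $\dist(\Lambda,\Lambda')=j$, and let $H$ be a hyperplane of
$\Lambda$. Then $\dist(\Lambda_H,\Lambda')=j\pm1$. If it is $j-1$, then
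$H\cap\Lambda'$ has dimension at least $M-j$, so $H$ contains
$\Lambda\cap\Lambda'$. Thus the hyperplanes which lower the distance form a
set of dimension at most $j-1$. Those which raise it form a set of dimension
at most $M-1$.

To obtain a point of $Z_j(Y^+)$, we choose a point $(y,y')$ of $Z_{j-2}(Y)$,
$Z_j(Y)$ or $Z_{j+2}(Y)$, then a hyperplane of $L_y$, and then a hyperplane of
$L_{y'}$. In the three cases, the pairs of hyperplanes form a set of
dimension at most
\[
2(M-1),\qquad (M-1)+j,\qquad (j+1)+j .
\]
Take $j=2h$, and recall that $\dim Y^+=\dim Y+M-1$. By \eqref{type},
$\dim Z_{2h}(Y^+)-\dim Y^+-r$ is at most the largest of the three numbers
\begin{align*}
(h-1)(\tau-h+1)+M-1&=h(\tau+2-h)+(M-\tau-2),\\
h(\tau-h)+2h&=h(\tau+2-h),\\
(h+1)(\tau-h-1)+4h+2-M&=h(\tau+2-h)+(\tau+1-M).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{iterate}
Let $\nu\geqslant0$. If $(Y,L)$ has rank $M$ and type $(r,M-\nu-1)$, then the
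family obtained by applying this construction $\nu$ times has type
$\big(r+\binom\nu2,\ M+\nu-1\big)$.
\end{prop}

\begin{proof}
At the $j$-th step, we have $\tau=M-\nu+2j-3$, so $r$ increases by
$\max(0,\ \nu+1-2j,\ 2j-2-\nu)$. As $j$ runs from $1$ to $\nu$, this takes each
of the values $0,1,\ldots,\nu-1$ once.
\end{proof}

\subsection{Cohomology of a tower}\label{coh}

Write $c_u(L^*)=\sum_jc_j(L^*)u^j$. Let $U$ be a graded subspace of $R$. A
\emph{model of $U$ of degree $t$} is a family $(Y,L)$ together with a
surjective linear map $\pi:\bigoplus_aH^{2a}(Y)\to U$, which sends $H^{2a}(Y)$
to the part of degree $t-a$, and satisfies
\begin{equation}\label{model}
\pi\big(c_u(L^*)\,\alpha\big)=T(u)\,\pi(\alpha).
\end{equation}
The coefficient of $u$ in this identity says that
$\pi(\ell\alpha)=\Delta\pi(\alpha)$.

\begin{prop}\label{bundle}
If $U$ has a model of degree $t$ on a family $(Y,L)$ of rank $M\geqslant1$,
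then, for any $k$, the space $\Psi^k_M(U)$ has a model of degree $t+M-1$ on
$(Y^+,L^+)$.
\end{prop}

\begin{proof}
Let $\xi=c_1(L/H)\in H^2(Y^+)$. The projective bundle formula gives
\[
H^*(Y^+)=H^*(Y)[\xi]\Big/\Big(\sum_{j=0}^Mc_j(L^*)\,\xi^{M-j}\Big).
\]
Since $L^+/H$ is dual to $L/H$, the Whitney formula gives
\begin{equation}\label{whitney}
c_u\big((L^+)^*\big)=\frac{1+u\xi}{1-u\xi}\;c_u(L^*).
\end{equation}
For $i\geqslant0$ and $\alpha\in H^{2a}(Y)$, we set
\[
\pi^+(\xi^i\alpha)=\psi^k_{M-1-i}\,\pi(\alpha).
\]
By \eqref{model}, the element $\xi^i\alpha\sum_jc_j(L^*)\xi^{M-j}$ is sent to
$\sum_{j\geqslant0}\psi^k_{-1-i+j}T_j\pi(\alpha)$, which is zero by
\eqref{chern}. So $\pi^+$ is well defined. Its image is $\Psi^k_M(U)$, and the
degrees are as stated. Comparing \eqref{whitney} with \eqref{comm}, we see
that $\pi^+$ satisfies \eqref{model}.
\end{proof}

\subsection{The hard Lefschetz theorem for $W^J$}\label{proof}

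\begin{theo}\label{main}
Let $W$ be of type $B_n$, $C_n$ or $D_n$, and let $J\subset S$.

(i) For $0\leqslant j\leqslant d/2$, the map
$\nabla^{d-2j}:\QM W^J_j\to\QM W^J_{d-j}$ is bijective.

(ii) The weak order on $W^J$ is strongly Sperner.
\end{theo}

\begin{proof}
We use the notation of \ref{parab}. Consider the sequences
$\nu=(\nu_1,\ldots,\nu_q)$ with $\nu_i=m_i$ in type $B$, and
$\nu_i\in\{m_i,m_i-1\}$ in type $D$. For each of them, put $U^\nu_0=\QM$ and
\[
U^\nu_i=e_{k_i}^{\,m_i-\nu_i}\,\Psi_i^{\,\nu_i}(U^\nu_{i-1}).
\]
By \eqref{Ui}, the space $U_q$ is the sum of the $U^\nu_q$.

We claim that $U_i^\nu$ has a model of some degree $t$, on a family $(Y,L)$ of
rank at most $2k_{i+1}+\delta$ and of type $(r,2k_{i+1}+\delta-1)$, such that
\begin{equation}\label{balance}
2t-\dim Y-r=d_1+\cdots+d_i .
\end{equation}
For $i=0$, we take a point, with $L=0$ and $t=r=0$.

Assume the claim for $i-1$, and write $k$, $m$, $M$ for $k_i$, $m_i$, $M_i$.
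First we increase the rank to $M$. Since
$2k+\delta-1\leqslant M-\nu_i-1$, the family has type $(r,M-\nu_i-1)$. Then we
apply Proposition \ref{bundle} $\nu_i$ times, and we multiply $\pi$ by
$e_k^{\,m-\nu_i}$, which commutes with $T(u)$. This gives a model of
$U^\nu_i$, of rank $M\leqslant2(k+m)+\delta$. By Proposition \ref{iterate},
its type is $\big(r+\binom{\nu_i}2,\ M+\nu_i-1\big)$, and we have
$M+\nu_i-1\leqslant2(k+m)+\delta-1$. The left-hand side of \eqref{balance} has
increased by
\[
\nu_i(M-1)-\binom{\nu_i}{2}+2k(m-\nu_i).
\]
If $\nu_i=m$, this is $m(2k+\delta)+\binom m2=d_i$. If $\nu_i=m-1$, then
$\delta=0$, and it is
\[
(m-1)(2k+m-1)-\binom{m-1}2+2k=2km+\binom m2=d_i .
\]
This proves the claim.

Now take $i=q$, so that $2t-d=\dim Y+r$. Let $0\leqslant j\leqslant d/2$. By
Lemma \ref{HL}, the map
\[
\ell^{d-2j}:H^{2(t-d+j)}(Y)\longrightarrow H^{2(t-j)}(Y)
\]
is surjective. Applying $\pi$, we find that $\Delta^{d-2j}$ maps the part of
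degree $d-j$ of $U_q^\nu$ onto its part of degree $j$. This holds for all
$\nu$, so it holds for $U_q$.

By Theorem \ref{conclu}, it follows that $\nabla^{d-2j}$ is injective on
$\QM W^J_j$. The map $w\mapsto w_0ww_J$ is a bijection from $W^J_j$ to
$W^J_{d-j}$. This proves (i).

Part (ii) follows by Stanley's criterion (see \cite{St1} or
\cite[\S1.3]{GG}): a graded poset of rank $d$ is strongly Sperner if it admits
a linear operator which sends each element to a combination of elements
covering it, and which satisfies (i).
\end{proof}

\begin{remark}
In type $B$, the tower $Y$ has dimension $d+r$, where $r=\sum_i\binom{m_i}2$.
If $J=\emptyset$, then $r=0$, and $\pi$ is bijective because both sides have
dimension $2^nn!$. The Gysin sequence then identifies the cokernel and the
kernel of $\Delta$ with the even and odd cohomology of the line bundle
$\det L^*$ minus its zero section. So this $\CM^*$-bundle plays for the weak
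order the role that the minimal nilpotent orbit plays in \cite{Ju} for the
Bruhat order on the long roots.
\end{remark}

\begin{remark}\label{nosmall}
In type $B_n$ with $n\geqslant3$, take $J=S\setminus\{s_{n-2}\}$, so that there
is a single block, of size two. The image of the tower consists of the
subspaces at distance $0$ or $2$ from a given one. Near that point, it is the
variety of skew-symmetric matrices of size $2n-1$ and rank at most two, that
is, the cone over the Grassmannian of planes in $\CM^{2n-1}$. This cone is
singular and factorial, so it has no small resolution.
\end{remark}

\section{Case-by-case analysis}\label{cases}

For each type, we work out an example with a block of size three. We identify
$W^J$ with the orbit of the vector $(0,1,1,1)$, and we write \texttt{+} and
\texttt{-} for $1$ and $-1$. In both examples $w_0=-1$, so the elements of rank
$d-j$ are the opposites of those of rank $j$. We list the ranks $j<d/2$. Then
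we give the matrices $\mathcal M_j$ of the maps in Theorem \ref{main}, using
the listed vectors and their opposites as bases.

\subsection{Type $B_n$}

All the $c_s$ are equal to $1$. So the coefficient of $v$ in $\nabla^{d-2j}w$
is the number of reduced expressions of $vw^{-1}$ if this element has length
$d-2j$, and is zero otherwise. Theorem \ref{main} says that the square matrix
of these numbers is non-singular.

For $n=4$ and $J=\{s_0,s_2,s_3\}$, we have $|W^J|=32$ and $d=12$. The tower
consists of three $\PM^5$-bundles, and $r=3$.
\[
\begin{array}{c|llll}
0&\texttt{0+++}\\
1&\texttt{+0++}\\
2&\texttt{-0++}&\texttt{++0+}\\
3&\texttt{0-++}&\texttt{-+0+}&\texttt{+++0}\\
4&\texttt{0+-+}&\texttt{+-0+}&\texttt{-++0}\\
5&\texttt{+0-+}&\texttt{0++-}&\texttt{-{}-0+}&\texttt{+-+0}
\end{array}
\]
\[
\mathcal M_0=\mathcal M_1=(110),\qquad
\mathcal M_2=\begin{pmatrix}30&26\\26&28\end{pmatrix},\qquad
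\mathcal M_3=\begin{pmatrix}4&5&0\\5&16&5\\0&5&2\end{pmatrix},
\]
\[
\mathcal M_4=\begin{pmatrix}4&5&0\\5&8&3\\0&3&2\end{pmatrix},\qquad
\mathcal M_5=\begin{pmatrix}2&1&1&0\\1&0&1&0\\1&1&0&1\\0&0&1&2\end{pmatrix}.
\]
The determinants are $110$, $110$, $164$, $-22$, $-22$ and $1$. The prime $41$
divides $\det\mathcal M_2$, although there are only $16$ positive roots.

\subsection{Type $D_n$}

Here there are two choices of $\nu_i$ for each block. For $n=4$ and
$J=\{s_2,s_3\}$, we have $|W^J|=32$ and $d=9$. The first block has size one and
gives $U_1=\QM$. The second gives a tower of three $\PM^4$-bundles with $r=3$,
and a tower of two $\PM^4$-bundles with $r=1$. To avoid denominators, we give
the matrices for $2\nabla$.
\[
\begin{array}{c|lllll}
0&\texttt{0+++}\\
1&\texttt{+0++}&\texttt{-0++}\\
2&\texttt{0-++}&\texttt{++0+}&\texttt{-+0+}\\
3&\texttt{0+-+}&\texttt{-{}-0+}&\texttt{+++0}&\texttt{+-0+}&\texttt{-++0}\\
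4&\texttt{+0-+}&\texttt{-0-+}&\texttt{0++-}&\texttt{-{}-+0}&\texttt{+-+0}
\end{array}
\]
\[
\mathcal M_0=(768),\qquad
\mathcal M_1=\begin{pmatrix}112&272\\272&112\end{pmatrix},\qquad
\mathcal M_2=\begin{pmatrix}48&16&16\\16&0&40\\16&40&0\end{pmatrix},
\]
\[
\mathcal M_3=\begin{pmatrix}12&8&0&8&0\\8&0&0&16&4\\0&0&0&4&2\\
8&16&4&0&0\\0&4&2&0&0\end{pmatrix},\qquad
\mathcal M_4=\begin{pmatrix}0&2&1&0&0\\2&0&1&0&0\\1&1&0&0&0\\
0&0&0&0&2\\0&0&0&2&0\end{pmatrix}.
\]
The determinants are $768$, $-61440$, $-56320$, $-1024$ and $-16$.

\section{Another method for the long roots}\label{long}

For the quotient studied in \cite{Ju}, the variety $G/P$ itself suffices, and
the argument applies to the exceptional types as well.

\begin{prop}
Let $W$ be the Weyl group of an irreducible root system, and let $J$ consist of
the simple reflections which fix the highest root. Then the weak order on $W^J$
is strongly Sperner.
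\end{prop}

\begin{proof}
We use the following facts from
\cite[\S1.5, Theorem 2.1 and Remark 2.3]{Ju}. The set $W^J$ is identified with
the set of long roots, and $d=2h^\vee-3$, where $h^\vee$ is the dual Coxeter
number. The two middle ranks consist of the long simple roots and of their
opposites. The multiplication by the ample class attached to the highest root
has an integral matrix $(\partial_{\alpha\beta})$ in the Schubert basis, with
$\partial_{\alpha\beta}=\partial_{-\beta,-\alpha}$. If $\alpha$ and $\beta$ have
the same sign, then $\partial_{\alpha\beta}\neq0$ only if $\alpha$ covers $\beta$
in the weak order.

Let $\nabla'$ be the operator which agrees with this multiplication, except that
it sends each long simple root $\sigma$ to $-\sigma=s_\sigma(\sigma)$. It only
involves covering relations of the weak order. For $j\leqslant h^\vee-2$, let
$A_j$ be the matrix of the power of $\nabla'$ which goes from rank $j$ to rank
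$h^\vee-2$. It is injective, by the hard Lefschetz theorem for $G/P$.

Take the roots of rank $j$ and their opposites as bases. Then the matrix of
$(\nabla')^{d-2j}$ is ${}^t\!A_jA_j$, which is positive definite. We conclude by
Stanley's criterion.
\end{proof}

\end{document}
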